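# Cut-and-project sets with convex or semialgebraic windows are bi-Lipschitz equivalent to lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haynes recently proved that a cut-and-project set in a plane in $\mathbb R^3$ is bi-Lipschitz equivalent to a lattice if its window is a finite union of intervals. We prove the same conclusion in every dimension and codimension, for all convex and all semialgebraic windows, with no Diophantine condition. In codimension one we show that porosity is the exact condition on the boundary of the window that guarantees this conclusion. In every higher codimension we give counterexamples with $C^\infty$ windows.

## 1. Introduction

Let $d\ge2$, $k\ge1$ and $n=d+k$. Write points of $\mathbb R^n=\mathbb R^d\times\mathbb R^k$ as $z=(z',z'')$. A lattice $\Gamma\subset\mathbb R^n$ and a bounded *window* $W\subset\mathbb R^k$ define the cut-and-project set
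$$\Lambda=\Lambda(\Gamma,W)=\{\gamma':\gamma\in\Gamma,\ \gamma''\in W\}.$$
This set is uniformly discrete. It is relatively dense if, for example, $W$ has nonempty interior and the projection $\Gamma''$ is dense in $\mathbb R^k$. We call $\Lambda$ *rectifiable* if it admits a bi-Lipschitz (BL) bijection onto $\mathbb Z^d$. Burago and Kleiner [BK2] asked whether cut-and-project sets are always rectifiable.

### Previous results

- Burago and Kleiner [BK2] proved rectifiability for $(d,k)=(2,1)$, interval windows and Diophantine slopes.
- Haynes, Kelly and Weiss [HKW] treated all $(d,k)$ and all windows whose boundary has upper Minkowski dimension less than $k$, again under a Diophantine condition. Koivusalo and Lagacé [KL] gave a further explicit Diophantine class.
- For $k=1$, Haynes [H1] treated every slope, for intervals of special lengths depending on the slope.
- Haynes [H2] constructed a non-rectifiable example with $(d,k)=(2,1)$ and countable $\partial W$.
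- Haynes [H3] removed the Diophantine condition when $(d,k)=(2,1)$ and $W$ is a finite union of intervals. He left open both $d\ge3$ and $k\ge2$.

### New results

**Theorem 1.** *Let $d\ge2$ and $k\ge1$, and let $\Gamma\subset\mathbb R^{d+k}$ be any lattice. Suppose that the bounded set $W\subset\mathbb R^k$ is either*

- *a Boolean combination of finitely many convex sets, or*
- *semialgebraic or, more generally, definable in an o-minimal expansion of the real field.*

*If $\Lambda(\Gamma,W)$ is relatively dense, then it is rectifiable. More precisely, there is $\kappa>0$ such that, for every $L>1$, there are an $L$-BL homeomorphism $\Phi$ of $\mathbb R^d$ and a bijection $F:\Lambda\to\kappa^{-1/d}\mathbb Z^d$ with $\sup_\Lambda|F-\Phi|<\infty$.*

This covers polytopes, balls, arbitrary convex bodies and bounded domains with real-analytic boundary. The case $(d,k)=(2,1)$ contains the theorems of [H3].

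A set $S\subset\mathbb R$ is *porous* if, for some $\eta>0$, every bounded interval $J$ of positive length has a subinterval of length $\eta|J|$ that misses $S$.

**Theorem 2.** *Let $d\ge2$ and $k=1$, and let $S\subset\mathbb R$ be compact.*

*(a) If $S$ is porous, the conclusion of Theorem 1 holds for every lattice and every bounded $W$ with $\partial W\subset S$.*

*(b) If $S$ is not porous, there are a lattice $\Gamma$ and a compact $W$, with nonempty interior and $\partial W\subset S$, such that $\Lambda(\Gamma,W)$ is not rectifiable.*

**Theorem 3.** *For all $d,k\ge2$ there are a lattice $\Gamma$ and a compact window $W$ with $C^\infty$ boundary such that $\Lambda(\Gamma,W)$ is not rectifiable. The window can be taken to be an arbitrarily $C^\infty$-small perturbation of a smooth convex body.*

In Theorems 2(b) and 3, the lattice projects injectively to $\mathbb R^d$ and densely to $\mathbb R^k$.

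### Method and credit

Section 2 gives a sufficient condition for a density to be a BL Jacobian. The condition is linear in the density. It sums costs over scales at each point before taking a supremum. Section 3 shows that jumps across convex or definable boundaries have bounded cost, because mass can be routed away from the boundary. Section 4 decomposes $\Lambda$ along a tree of rational subspaces and shows that the total cost is small for every lattice.

Several ingredients are borrowed. We use Moser's flow [Mo], composition over scales as in [RY, Mc, BK2], and Hall's theorem as in [Mc, BK2]. Moving mass along chains of Whitney balls is familiar from the divergence equation on John domains; see [ADM]. The choice of subspaces is a form of Korkine–Zolotarev reduction. The counterexamples use the limiting argument of [BK1] and the idea from [H2] of accumulating finite obstructions at one point of the window.

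**Conventions.** A *dyadic ball* is an open ball whose radius is a power of $2$, and $cB$ denotes a concentric dilate. Constants $C$ may depend on $d,k,\Gamma,W$ and on fixed auxiliary choices. They never depend on scales, positions or rational subspaces.

## 2. A linear criterion

Fix a radial function $\phi\in C_c^\infty(B(0,1))$ with $\phi\ge0$ and $\int\phi=1$. Put $\phi_{B(y,r)}(x)=r^{-d}\phi((x-y)/r)$ and $\phi_j=\phi_{B(0,2^j)}$.

Call a function $u$ *$L$-realizable* if $u=|\det D\Phi|$ almost everywhere for some $L$-BL homeomorphism $\Phi$ of $\mathbb R^d$. Equivalently, $\Phi_*(u\,dx)=dx$.

**Lemma 4.** *A distributional limit of $L$-realizable functions is $L$-realizable.*

*Proof.* The functions $u_i$ are bounded by $L^d$, so they converge weak-$*$ in $L^\infty$. Normalize their maps by $\Phi_i(0)=0$. Along a subsequence, $\Phi_i$ and $\Phi_i^{-1}$ converge locally uniformly. Pass to the limit in $\int(\chi\circ\Phi_i)u_i=\int\chi$, for $\chi\in C_c(\mathbb R^d)$. ∎

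**Lemma 5.** *Let $\rho$ be the counting measure of a uniformly discrete set $\Lambda$. If $\Phi$ realizes $\kappa^{-1}\phi_j*\rho$, then there is a bijection $F:\Lambda\to\kappa^{-1/d}\mathbb Z^d$ with $\sup_\Lambda|F-\Phi|<\infty$. This bijection is BL.*

*Proof.* Let $Q=[0,\kappa^{-1/d})^d$. For $p\in\Lambda$ and $z\in\kappa^{-1/d}\mathbb Z^d$, put
$$m(p,z)=\int_{\Phi^{-1}(z+Q)}\phi_j(x-p)\,dx.$$
All row and column sums equal $1$, and $m(p,z)>0$ forces $|\Phi(p)-z|$ to be bounded. So the bipartite graph $\{m>0\}$ is locally finite and satisfies Hall's condition on both sides. It therefore has a perfect matching $F$. Both sets are uniformly discrete and $F-\Phi$ is bounded, so $F$ is BL. ∎

For a $C^{1,1}$ vector field $v$ and $j\in\mathbb Z$, set
$$[v]_j(x)=\operatorname*{ess\,sup}_{B(x,2^j)}\big(2^{-j}|v|+|Dv|+2^j|D^2v|\big).$$

**Definition.** Let $w\ge0$ be a bounded function. We write $f\prec w$ if there are $J\in\mathbb Z$ and fields $v_j$, $j\le J$, such that
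$$f=\operatorname{div}\sum_{j\le J}v_j,\qquad \sum_{j\le J}[v_j]_j(x)\le w(x)\quad\text{for all }x.$$
The series of fields then converges uniformly, and $f$ is a function with $|f|\le Cw$.

**Proposition 6.** *There is $\varepsilon_0(d)>0$ such that, if $f\prec\varepsilon$ for a constant $\varepsilon\le\varepsilon_0$, then $1+f$ is $e^{4\varepsilon}$-realizable.*

*Proof.* Discarding the fields with $j<-N$ and convolving the rest with $\phi_{-N}$ preserves the bound $\varepsilon$. The resulting functions tend to $f$ as distributions. By Lemma 4 we may therefore assume that the fields are smooth and indexed by $-N\le j\le J$.

For $t\in[j,j+1]$ put
$$u_t=1+(j+1-t)\operatorname{div}v_j+\sum_{i>j}\operatorname{div}v_i,\qquad X_t=v_j/u_t.$$
For small $\varepsilon_0$ we have $u_t\ge1/2$ and $|\nabla u_t|\le C\varepsilon\sum_{i\ge j}2^{-i}\le2^{-j}$. Also $\partial_tu_t+\operatorname{div}(u_tX_t)=0$. Hence the flow $\Phi$ of $X_t$, from time $-N$ to time $J+1$, pushes $(1+f)\,dx$ to $dx$.

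On $[j,j+1]$ we have $|X_t|\le2\varepsilon2^j$. Up to time $j+1$, the trajectory starting at $x$ therefore stays within $4\varepsilon2^j<2^j$ of $x$. Along this trajectory, for $t\in[j,j+1]$,
$$|DX_t|\le2|Dv_j|+4\cdot2^{-j}|v_j|\le4[v_j]_j(x).$$
By Gronwall's inequality, $D\Phi(x)$ and its inverse have norm at most $e^{4\varepsilon}$. Since $\Phi$ is a diffeomorphism of $\mathbb R^d$, it is $e^{4\varepsilon}$-BL. ∎

We record four rules for the relation $\prec$.

**(R1) Linearity.** If $f_i\prec w_i$, then $\sum c_if_i\prec\sum|c_i|w_i$ for finite sums. The same holds for infinite sums with bounded right side, if the supports of the $w_i$ are locally finite and have uniformly bounded diameter. Indeed, a nonzero field $v_j$ forces $w>0$ on a ball of radius $2^j$, so there is a common top scale $J$. The relation is also preserved by translations and dyadic dilations.

**(R2) Limits and averages.** If $w$ has bounded support, then $\{f:f\prec w\}$ is convex and closed under distributional limits. To see closedness, use the common top scale, apply Arzelà–Ascoli at each $j$, and use lower semicontinuity of $[\,\cdot\,]_j(x)$. In particular this is a closed convex subset of $L^2$. By Hahn–Banach it contains the average of any measurable family of its elements.

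**(R3) Changing scale.** Let $\Psi(x)=x\int_1^2t^{-d-1}\phi(x/t)\,dt$ and $\Psi_j(x)=2^{j-jd}\Psi(2^{-j}x)$. Differentiating $t^{-d}\phi(x/t)$ in $t$ gives
$$\phi_j-\phi_{j+1}=\operatorname{div}\Psi_j.$$
For a locally finite signed measure $\sigma$, define
$$\Delta_j(\sigma)=\sup_{x,\chi}\ 2^{-jd}\Big|\int\chi(2^{-j}(y-x))\,d\sigma(y)\Big|,$$
where $\chi$ ranges over $1$-Lipschitz functions vanishing outside $B(0,2)$. Then $[\Psi_j*\sigma]_j\le C\Delta_j(\sigma)$, so
$$(\phi_j-\phi_{j+1})*\sigma\prec C\Delta_j(\sigma).$$
The right side may be replaced by $0$ at distance at least $3\cdot2^j$ from $\operatorname{supp}\sigma$.

**(R4) Moving a bump.** If $r$ is a power of $2$ and $|z-y|\le r$, then
$$\phi_{B(y,r)}-\phi_{B(z,r)}\prec Cr^{-d}1_{B(y,3r)},\qquad \phi_{B(y,r)}-\phi_{B(y,2r)}\prec Cr^{-d}1_{B(y,3r)}.$$
For the first, use the field $(z-y)\int_0^1\phi_{B(y+t(z-y),r)}\,dt$. The second is (R3) for a point mass.

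## 3. Discontinuities along tame sets

### 3.1. Tame sets

Fix $1\le a\le A$. Let $S\subset\mathbb R^d$ be closed and nonempty, and put $\delta=\operatorname{dist}(\cdot,S)$. A point $y$ with $\delta(y)\ge r$ is a *trap at scale $r$* if no path in
$$\{\delta\ge r/A\}\cap\overline B(y,Ar)$$
joins $y$ to a point where $\delta\ge2r$. In particular, a trap satisfies $\delta(y)<2r$.

We call $S$ *$(a,A)$-tame* if the following hold.

- **(T1)** For all $y$ and all $r>0$, some point of $\overline B(y,ar)$ has $\delta\ge2r$.
- **(T2)** For each $x$, there are at most $A$ integers $j$ for which $\overline B(x,2a2^j)$ contains a trap at scale $2^j$.

By (T1) and the Lebesgue density theorem, tame sets are null.

For definable sets we use the cell decomposition theorem [vdD, DM]: finitely many definable subsets of a Euclidean space are unions of cells in a finite cylindrical decomposition into $C^2$ cells. Applied to the total space of a definable family, it decomposes every member into boundedly many cells. In particular, the members have boundedly many connected components. We also use that the boundary of a definable set has empty interior.

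**Lemma 7.** *The boundary of a nonempty bounded convex set is $(4,24)$-tame. The members of a definable family of nonempty closed sets with empty interior are $(a,A)$-tame for a common pair $(a,A)$.*

*Proof.* Let $S=\partial K$ with $K$ convex. We may assume that $K$ is closed. If $\delta(y)<2r$, go to a nearest boundary point and then move a distance $2r$ along an outer normal. This proves (T1).

A point outside $K$ is not a trap, since it can move directly away from $K$. Inside $K$, the function $\delta$ is concave. Suppose that $y_1,y_2$ are traps at scales $r_1\le r_2/2$, with $|y_i-x|\le8r_i$. Then $|y_2-y_1|\le12r_2$. Consider the segment
$$y_1+t(y_2-y_1),\qquad 0\le t\le2r_1/r_2.$$
It has length at most $24r_1$. By concavity, $\delta\ge r_1$ on it and $\delta\ge2r_1$ at its end. So $y_1$ is not a trap, a contradiction. This proves (T2).

Now let $S$ belong to a definable family. For (T1) we use a standard grid count; compare [YC]. Divide a cube into $M^d$ equal closed cubes, shifting it slightly so that no vertex lies in $S$. If a small cube meets $S$, take a face $E$ of least dimension that meets $S$. Then $\dim E\ge1$ and $S$ misses the relative boundary of $E$. Hence the relative interior of $E$ contains a component of $S\cap\operatorname{aff}E$.

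There are $O(M^{d-1})$ possible affine spans, and each meets $S$ in boundedly many components. So only $O(M^{d-1})$ small cubes meet $S$. For a fixed large $M$ some small cube misses $S$, which gives (T1) with a uniform $a$.

For (T2), fix $x$ and consider
$$Z=\{(t,y):|y-x|=t,\ \delta(y)\ge t/(2a)\}.$$
These sets form a definable family, so $Z$ is a union of boundedly many cells. Each cell projects to a point or an open interval of the $t$-axis. Call these points and the endpoints of these intervals *exceptional*. Through each point of a cell there is a continuous section over its whole projection, by induction on the coordinates.

Exclude the dyadic $r$ for which $[r/2,4ar]$ contains an exceptional value, and those for which $r/2\le\delta(x)\le5r/2$. This excludes boundedly many scales. Suppose that $y\in\overline B(x,2ar)$ is a trap at a remaining scale $r$. Since $r\le\delta(y)<2r$, we have $t=|y-x|>r/2$. Also $(t,y)\in Z$.

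Follow a section through $(t,y)$ until its first coordinate is $4ar$. The resulting path stays in $\{\delta\ge r/(4a)\}\cap\overline B(y,6ar)$ and ends where $\delta\ge2r$. This is a contradiction if $A\ge6a$. So (T2) holds for a uniform $A$. ∎

### 3.2. A local seminorm

Fix $(a,A)$ and a power of two $\lambda\ge10A$. A *cutoff* on a dyadic ball $B$ of radius $r$ is a $(1/r)$-Lipschitz function vanishing outside $B$. For bounded measurable $f$, define
$$\|f\|_B=\sup_{\theta}\ \inf\Big\{c\ge0:\ \theta f-\Big(\int\theta f\Big)\phi_B\prec c\,1_{\lambda B}\Big\},$$
where $\theta$ ranges over cutoffs on $B$. This possibly infinite seminorm depends only on $f|_B$. By (R2), a common bound for it passes to averages.

**Lemma 8.** *Let $B$ be a ball of radius $r=2^j$.*

*(a) $\|f\|_B\le C\big(\sup_B|f|+r\operatorname{Lip}(f|_B)\big)$.*

*(b) If $|f|\le c$ and $\|f\|_{B'}\le c$ for all balls $B'$ of radius $r$, then $f-\phi_j*f\prec Cc$. The right side may be replaced by $0$ at distance greater than $(\lambda+1)r$ from $\operatorname{supp}f$.*

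*(c) Let $m\ge1$ be an integer. If $|f|\le1$ and $\|f\|_{B'}\le c$ for all balls $B'$ of radius $2^{-m}r$ meeting $B$, then $\|f\|_B\le C(c+m)$.*

*Proof.* If $g$ vanishes outside $B$, averaging (R4) gives
$$\phi_j*g-\Big(\int g\Big)\phi_B\prec C\|g\|_\infty1_{3B}.\tag{1}$$

(a) Let $g=\theta f$. Then $g-\phi_j*g=\operatorname{div}\sum_{i<j}\Psi_i*g$. The field $\Psi$ and its derivatives have integral zero, so $[\Psi_i*g]_i\le C2^i\operatorname{Lip}(g)1_{3B}$. Sum over $i<j$ and add (1).

(b) Take a partition of unity $\{\theta_i\}$ with each $\theta_i/C$ a cutoff on a ball $B_i$ of radius $r$, the centres forming a grid of spacing comparable to $r$. By the hypothesis and (1),
$$\theta_if-\phi_j*(\theta_if)\prec Cc\,1_{\lambda B_i}.$$
Sum over the balls that meet $\operatorname{supp}f$.

(c) Let $g=\theta f$. The product of $\theta$ and a cutoff on a smaller ball $B'$ is twice a cutoff on $B'$. So (b) gives $g-\phi_{j-m}*g\prec C(1+c)1_{\lambda B}$. By (R3), $(\phi_{j-m}-\phi_j)*g\prec Cm1_{3B}$. Add (1). ∎

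The next lemma is the main analytic step.

**Lemma 9 (routing).** *Let $S$ be $(a,A)$-tame and let $|f|\le1$. Suppose that $\|f\|_{B(y,r)}\le c$ for all dyadic balls with $r\le\delta(y)/4$. Then $\|f\|_B\le C(1+c)$ for every dyadic ball $B$.*

*Proof.* By scaling, assume $B=B(0,1)$. Let $g=\theta f$ for a cutoff $\theta$ on $B$. The Whitney construction gives balls $B_i=B(y_i,r_i)$ meeting $B$, and functions $\theta_i\ge0$, with these properties:

- $2\lambda r_i$ is the largest power of $2$ not exceeding $\min(1,\delta(y_i))$;
- the balls $\lambda B_i$ have bounded overlap, and they lie in $2B$;
- $\theta_i/C$ is a cutoff on $B_i$, and $\sum\theta_i=1$ on $B\setminus S$.

Put $m_i=\int\theta_ig$. Then $|m_i|\le Cr_i^d$, and by hypothesis
$$\theta_ig-m_i\phi_{B_i}\prec Cc\,1_{\lambda B_i}.\tag{2}$$
It remains to move each $\phi_{B_i}$ to $\phi_B$.

Let $Z_j$ be the union of the shell $\{2^j/(2A)\le\delta\le3\cdot2^j\}$ and the set of points within distance $2a2^j$ of some trap at scale $2^j$. By (T2),
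$$\sum_j1_{Z_j}\le C.\tag{3}$$

Fix $i$, write $2\lambda r_i=2^l$, and put $z_l=y_i$. For $l\le j<0$ we construct a path from a point $z_j$ with $2^j\le\delta(z_j)<2^{j+1}$ to a new point $z_{j+1}$. If $z_j$ is not a trap at scale $2^j$, use a path witnessing this. If it is a trap, use the straight segment to a point supplied by (T1). In either case, stop at the first point $z_{j+1}$ where $\delta=2^{j+1}$.

Put $t_j=2^j/(2\lambda)$. In both cases, the $3t_j$-neighbourhood of the path lies in $Z_j\cap B(y_i,3A2^j)$. Choose a shortest chain of points on the path from $z_j$ to $z_{j+1}$ with steps at most $t_j$. Nonconsecutive points of the chain are more than $t_j$ apart, and the path lies in $\overline B(z_j,A2^j)$. So the chain has at most $C$ points. By (R4),
$$\phi_{B(z_j,t_j)}-\phi_{B(z_{j+1},t_{j+1})}\prec C2^{-jd}1_{Z_j\cap B(y_i,3A2^j)}.$$
Since $|z_0|\le A+2$, boundedly many further uses of (R4) take us from $\phi_{B(z_0,t_0)}$ to $\phi_B$. Thus
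$$\phi_{B_i}-\phi_B\prec C1_{\lambda B}+C\sum_{j<0:\ 2^j\ge r_i}2^{-jd}1_{Z_j\cap B(y_i,3A2^j)},\tag{4}$$
and every set on the right lies in $\lambda B$.

Bounded overlap gives $\sum|m_i|\le C$. It also gives, for every $x$ and $j$,
$$\sum_{i:\ r_i\le2^j,\ |x-y_i|<3A2^j}|m_i|\le C2^{jd}.$$
Multiply (4) by $m_i$, add (2), and sum over any finite set of indices. By (3),
$$\sum_i(\theta_ig-m_i\phi_B)\prec C(1+c)1_{\lambda B}.$$
Since $S$ is null, these sums converge in $L^1$ to $g-(\int g)\phi_B$. Apply (R2). ∎

### 3.3. Counting integers in a varying slice

For a bounded set $K\subset\mathbb R^d\times\mathbb R$, put $K_x=\{t:(x,t)\in K\}$ and
$$f_K(x)=\#(K_x\cap\mathbb Z)-|K_x|.$$

**Proposition 10.** *Let $K$ range over the bounded convex Borel sets, or over a definable family of bounded sets. One can fix $a,A,\lambda,C$ so that, whenever $K\subset\mathbb R^d\times[-M,M]$ with $M\ge2$,*
$$|f_K|\le C,\qquad\|f_K\|_B\le C\log M\quad\text{for every dyadic ball }B.$$

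*Proof.* The first bound holds because $K_x$ has boundedly many components.

For the second, we first find a uniformly tame set $S$ with the following property. For each $y\notin S$ there are at most $C$ functions $g_l$ on $B(y,\delta(y)/2)$ such that:

- each $g_l$ is $CM/\delta(y)$-Lipschitz;
- their graphs contain the part of $\partial K$ above this ball;
- on this ball, $|K_x|$ is a sum of at most $C$ terms $\pm g_l(x)$.

If $K$ is convex and nonempty, let $S$ be the boundary of its projection to $\mathbb R^d$. In the interior of the projection, take the two endpoints of $K_x$. They are convex or concave functions bounded by $M$, which gives the Lipschitz bound. In the exterior no functions are needed.

In the definable case, apply $C^2$ cell decomposition to the whole family. Over each open cell of $\mathbb R^d$, the set $K$ is a union of boundedly many graphs and bands between graphs, of $C^2$ functions $g_l$ with $|g_l|\le M$. Refine the base decomposition, again for the whole family, so that each $\partial_i^2g_l$ has constant sign on each open cell. Let $S$ be the complement of the open cells, together with the origin. It is uniformly tame by Lemma 7. Each ball $B(x,\delta(x))$ lies in one open cell, and $g_l$ is convex or concave on its axis-parallel diameters. Hence $|\partial_ig_l(x)|\le2M/\delta(x)$, as required.

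The slices $K^t=\{x:(x,t)\in K\}$ are convex, or they form a definable family. We choose $(a,A)$ to work also for the boundaries of the nonempty slices. Lemma 8(a) and Lemma 9, applied with the tame set $\partial K^t$, give
$$\|1_{K^t}\|_B\le C\quad\text{for all }t\text{ and all dyadic }B.\tag{5}$$

Now let $B'=B(y,r)$ be dyadic with $r\le\delta(y)/4$, and put $m=\lceil\log_2M\rceil$. Let $B''$ be a ball of radius $2^{-m}r$ meeting $B'$. Then $B''\subset B(y,\delta(y)/2)$, and each $g_l$ varies by at most $C$ on $B''$. So $1_{K^t}$ is constant on $B''$ for all integers $t$ outside a set $\mathcal T$ of size at most $C$. On $B''$ we can therefore write
$$f_K=\sum_{t\in\mathcal T}1_{K^t}+h,\qquad h(x)=\text{const}-|K_x|.$$
Here $|h|\le C$ because $|f_K|\le C$, and $2^{-m}r\operatorname{Lip}(h)\le C$. By (5) and Lemma 8(a), $\|f_K\|_{B''}\le C$. Lemma 8(c) gives $\|f_K\|_{B'}\le C\log M$, and Lemma 9 finishes the proof. ∎

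## 4. Proof of Theorem 1

Put $\rho=\sum_{\gamma\in\Gamma,\ \gamma''\in W}\delta_{\gamma'}$, a sum of unit point masses. In §§4.1–4.2 we assume only that $W$ is bounded and Borel and satisfies the following condition for some $0<s\le1$.

**(L$_s$)** If a segment in $\mathbb R^k$ is cut into $N$ equal pieces, at most $CN^{1-s}$ of them meet both $W$ and its complement.

Convex and definable sets satisfy (L$_1$), since they meet every line in boundedly many intervals.

### 4.1. Averaging over rational subspaces

A subspace $H\subset\mathbb R^n$ is *rational* if it is spanned by $H\cap\Gamma$. Let $\nu_H$ be Haar measure on the closed group $H+\Gamma$, normalized so that a fundamental domain for $\Gamma$ in $\mathbb R^n$ has mass $1$. Covering by fundamental domains gives, uniformly in $H,x,y$,
$$\nu_H(B(x,R)\times B(y,c))\le C_cR^d\qquad(R\ge1).\tag{6}$$
Define $\rho_H(E)=\nu_H(E\times W)$. Thus $\rho_{\{0\}}=\rho$.

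For $j\ge0$ use the Euclidean norm
$$|z|_j^2=4^{-j}|z'|^2+|z''|^2.$$
For a linear form $\xi$ on $H$, let $|\xi|_j$ be its dual norm. This is nondecreasing in $j$. Call $\xi$ *integral* if $\xi(H\cap\Gamma)\subset\mathbb Z$, and *primitive* if equality holds. Let $\mu_H(j)$ be the least norm of a nonzero integral form on $H$, with $\mu_{\{0\}}=\infty$. A form attaining this minimum is primitive.

Let $\xi$ be primitive, let $H'=\ker\xi\subset H$, and let $\zeta\in H$ satisfy $\xi(\zeta)=1$. Then $H'$ is rational and $\zeta\in H'+\Gamma$. By uniqueness of Haar measure,
$$\int G\,d\nu_H=\int\!\!\int_0^1G(z+t\zeta)\,dt\,d\nu_{H'}(z)\tag{7}$$
for bounded Borel functions $G$ of bounded support.

**Lemma 11.** *In this notation, for $j\ge0$:*

*(a) $\mu_{H'}(j)\ge\mu_H(j)-|\xi|_j/2$;*

*(b) $\Delta_j(\rho_{H'}-\rho_H)\le C|\xi|_j^{-s}$;*

*(c) $\Delta_j(\rho-\rho_H)\le C\mu_H(j)^{-s}$.*

*Proof.* (a) A nonzero integral form $\eta$ on $H'$ has an integral extension to $H$, and also an extension of norm $|\eta|_j$. These differ by a real multiple of $\xi$. Subtracting the nearest integer multiple gives an integral extension of norm at most $|\eta|_j+|\xi|_j/2$.

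(b) If $|\xi|_j<1$, use (6). Otherwise choose $\zeta$ with $|\zeta|_j=1/|\xi|_j$, and put $N=\lfloor|\xi|_j\rfloor$. Let $G(z)=\chi(2^{-j}(z'-x))1_W(z'')$, with $\chi$ as in (R3). By (7) and the $\zeta$-invariance of $\nu_{H'}$,
$$\int G\,d(\nu_{H'}-\nu_H)=\int\frac1N\sum_{i=0}^{N-1}\int_0^1\big(G(z+i\zeta)-G(z+(i+t)\zeta)\big)\,dt\,d\nu_{H'}(z).$$
By (L$_s$) and the Lipschitz bound on $\chi$, the outer integrand is $O(N^{-s})$. It vanishes outside $B(x,3\cdot2^j)\times B(0,C)$. Now use (6).

(c) Induct on $\dim H$, choosing $\xi$ with $|\xi|_j=\mu_H(j)$ and using (a) and (b). ∎

Let $H_*$ be the smallest rational subspace containing $V=\mathbb R^d\times\{0\}$. The measure $\rho_{H_*}$ is translation invariant, so it equals $\kappa\,dx$ for some $\kappa\ge0$.

By minimality, no nonzero integral form on $H_*$ vanishes on $V$. The norm of each such form therefore tends to infinity with $j$. Only finitely many have $|\xi|_0$ below a given bound. Hence
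$$\mu_{H_*}(j)\to\infty,\qquad\Delta_j(\rho-\kappa\,dx)\le C\mu_{H_*}(j)^{-s}\to0.\tag{8}$$

### 4.2. A tree of subspaces and scales

Put $\tau=3/2$. Choose $j_0\ge0$ with $\mu_{H_*}(j_0)\ge6^n$, and any $J>j_0$. We build a finite tree of pairs $(H,I)$, where $H$ is rational and $I$ is an interval of integers. The root is $(H_*,\{j_0,\dots,J-1\})$.

Given a node $(H,I)$ with $H\ne\{0\}$, partition $I$ into the intervals
$$I_m=\{j\in I:\tau^m\le\mu_H(j)<\tau^{m+1}\}.$$
For each nonempty $I_m$, choose a nonzero integral form $\xi_m$ on $H$ that is shortest at the scale $\max I_m$. Put $H_m=\ker\xi_m$. The pairs $(H_m,I_m)$ are the children of $(H,I)$.

Monotonicity of the norms and Lemma 11(a) give, for $j\in I_m$,
$$\tau^m\le|\xi_m|_j<\tau^{m+1},\qquad\mu_{H_m}(j)\ge\tau^m/4\ge\mu_H(j)/6.\tag{9}$$
The tree has depth at most $n$. In particular, $\mu_H\ge1$ on $I$ at every node.

**Lemma 12.** *There is $C_0=C_0(n)$ such that, at every node $(H,I)$, either $\#I\le C_0$, or $H$ contains the graph of a linear map $T:\mathbb R^d\to\mathbb R^k$ with $\|T\|\le C_02^{-\max I}$.*

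*Proof.* Put $i=\min I$ and $j=\max I$. A form $\eta=(\eta',\eta'')$ on $\mathbb R^n$ has $|\eta|_l^2=4^l|\eta'|^2+|\eta''|^2$. Consider the volume, in this norm, of a fixed basis of the annihilator $H^\circ$ of $H$.

At the root this volume does not depend on $l$, because $\eta'=0$ on $H_*^\circ$. On passing to a child, append an extension of $\xi_m$ to the basis. This multiplies the volume by $|\xi_m|_l$. By (9), the volumes at the scales $j$ and $i$ therefore have ratio at most $\tau^n$.

Since $|\cdot|_i\le|\cdot|_j$ on forms, simultaneous diagonalization gives $|\eta|_j\le\tau^n|\eta|_i$ on $H^\circ$. If $4^{j-i}\ge2\tau^{2n}$, it follows that
$$|\eta'|\le2\tau^n2^{-j}|\eta''|\qquad(\eta\in H^\circ).$$
Thus $\eta'=-T^{\mathsf T}\eta''$ on $H^\circ$, for a linear map $T$ with $\|T\|\le2\tau^n2^{-j}$. Every $\eta\in H^\circ$ vanishes on the graph of $T$, so $H$ contains that graph. ∎

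### 4.3. The cost of one child

For an integer interval $I$, write
$$P_I\sigma=\sum_{j\in I}(\phi_j-\phi_{j+1})*\sigma=(\phi_{\min I}-\phi_{\max I+1})*\sigma.$$

**Lemma 13.** *Let $W$ be a bounded convex Borel set or a bounded definable set. For every child $(H_m,I_m)$ of a node $(H,I)$,*
$$P_{I_m}(\rho_{H_m}-\rho_H)\prec C\tau^{-m/2}.$$

*Proof.* If $\#I_m\le C_0$, use (R3), Lemma 11(b) with $s=1$, and (9).

Otherwise put $j=\max I_m$, and let $T$ be given by Lemma 12 for $H_m$. Choose $\zeta\in H$ with $\xi_m(\zeta)=1$ and $|\zeta|_j=1/|\xi_m|_j$. Put $e=\zeta''-T\zeta'$. Then
$$(0,e)\in H,\qquad\xi_m(0,e)=1,\qquad0<|e|\le C\tau^{-m}\le C.$$

The measure $\nu_{H_m}$ is the image of $dx\otimes\pi$ under $(x,y)\mapsto(x,y+Tx)$, where $\pi$ is a Haar measure on the group $\{y:(0,y)\in H_m+\Gamma\}$. This group contains $e$. By (6), $\pi(B(y,c))\le C_c$ for all $y$. Applying (7) with the vector $(0,e)$ shows that $\rho_{H_m}-\rho_H$ has density
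$$f(x)=\int\Big(1_W(y+Tx)-\int_0^11_W(y+te+Tx)\,dt\Big)d\pi(y).$$

Fix a dyadic ball $B$ with centre $x_0$ and radius at most $2^{j+1}$. The slab
$$\Sigma=\{y:0\le\langle y+Tx_0,e\rangle<|e|^2\}$$
is a fundamental domain for $\mathbb Ze$. So on $B$ we have
$$f=\int_\Sigma f_{K(y)}\,d\pi(y),\qquad K(y)=\{(x,t):x\in B,\ y+te+Tx\in W\}.$$
The sets $K(y)$ are convex, or they belong to a single definable family depending only on $W$, with parameters $y,e,T,B$.

On $B$ we have $|T(x-x_0)|\le C$. Hence, if $y\in\Sigma$ and $K(y)\ne\emptyset$, then $|y+Tx_0|\le C$, and $|t|\le C/|e|$ on $K(y)$. Let $\Sigma_0$ be the part of $\Sigma$ where this bound on $|y+Tx_0|$ holds. The translates $\Sigma_0+le$, for integers $0\le l\le1/|e|$, are disjoint and lie in a ball of radius $C$. Therefore $\pi(\Sigma_0)\le C|e|$.

Proposition 10 and averaging now give
$$\sup_B|f|+\|f\|_B\le C|e|\log(2+C/|e|)\le C\tau^{-m/2}.$$
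By Lemma 8(b), $f-\phi_i*f\prec C\tau^{-m/2}$ for every $i\le j+1$. Subtract the cases $i=j+1$ and $i=\min I_m$. ∎

### 4.4. Conclusion

First let $W$ be as in Lemma 13. We claim that, at every node,
$$P_I(\rho-\rho_H)\prec C\big(\min_I\mu_H\big)^{-1/2}.$$
This is trivial for $H=\{0\}$. Otherwise
$$P_I(\rho-\rho_H)=\sum_m\big(P_{I_m}(\rho-\rho_{H_m})+P_{I_m}(\rho_{H_m}-\rho_H)\big).$$
By induction on $\dim H$, (9) and Lemma 13, the $m$th summand is $\prec C\tau^{-m/2}$. Only indices with $\tau^{m+1}>\min_I\mu_H$ occur. Summing the geometric series proves the claim. The constant increases at most $n$ times in this induction.

At the root, the claim says
$$(\phi_{j_0}-\phi_J)*\rho\prec C\mu_{H_*}(j_0)^{-1/2}\qquad\text{for all }J>j_0.\tag{10}$$

Now let $W$ be as in Theorem 1. Remove from $W$ the translates $W+g$, where $(0,g)\in\Gamma$ and $g$ is lexicographically positive. Only finitely many of them meet $W$. This preserves the hypothesis and the set $\Lambda$, and it leaves each point of $\Lambda$ with exactly one lift. So we may assume that $\rho$ is the counting measure of $\Lambda$.

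If $W$ is a Boolean combination of convex sets, then $1_W$ is a finite linear combination of indicators of bounded convex sets $K$. Replacing each $K$ by the convex hull of the countable set $K\cap\Gamma''$ makes it Borel and does not change the associated measure. By linearity, (10) holds for $W$, and $\Delta_j(\rho-\kappa\,dx)\to0$ for some constant $\kappa$. For definable $W$ we already have both statements. Relative density forces $\kappa>0$.

Given $L>1$, choose $j_0$ large. By (8), (10) and Proposition 6, the function
$$1+\kappa^{-1}(\phi_{j_0}-\phi_J)*\rho$$
is $L$-realizable for every $J>j_0$. As $J\to\infty$ it converges uniformly to $\kappa^{-1}\phi_{j_0}*\rho$. Lemmas 4 and 5 prove Theorem 1. ∎

## 5. Proof of Theorem 2(a)

Let $k=1$, let $\partial W$ be porous, and let $\Lambda$ be relatively dense. Finite unions of porous sets are porous. So, as in §4.4, we may assume that $\rho$ is the counting measure of $\Lambda$. Replacing $W$ by $\operatorname{int}W\cup(W\cap\Gamma'')$ makes it Borel.

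By porosity there is an integer $b\ge3$ such that, when any interval is cut into $b$ equal closed pieces, one piece misses $\partial W$. Iteration gives (L$_s$) with $1-s=\log(b-1)/\log b$. Thus §§4.1–4.2 apply, and $\kappa>0$.

Let $(H_m,I_m)$ be a child of the root. Its own children have dimension at most $n-2=d-1$, so they cannot contain a graph over $\mathbb R^d$. By Lemma 12, their intervals have at most $C_0$ elements. For $j\in I_m$ put $\varepsilon_j=\Delta_j(\rho-\rho_{H_m})$. Lemma 11(c) and (9) then give
$$\sum_{j\in I_m}\varepsilon_j\le C\tau^{-sm},\qquad\Delta_j(\rho-\kappa\,dx)\le C\tau^{-sm}\quad(j\in I_m).\tag{11}$$

For $j\in I_m$ and $t\in[j,j+1]$, define
$$u=\big((j+1-t)\phi_j+(t-j)\phi_{j+1}\big)*\rho,\qquad X=(\Psi_j*\rho)/u.$$
Then $\partial_tu+\operatorname{div}(uX)=0$. Define $\tilde u$ and $\tilde X$ in the same way from $\rho_{H_m}$. For large $j_0$, both $u$ and $\tilde u$ lie in $[\kappa/2,2\kappa]$. The quotient rule, (6) and the definition of $\Delta_j$ give
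$$|DX-D\tilde X|\le C\varepsilon_j.$$

The space $H_m\cap V$ is a hyperplane of $V$, say $e^\perp$ with $|e|=1$, and $\rho_{H_m}$ is invariant under its translations. Since $\phi$ is radial, $\tilde X$ is parallel to $e$ and depends spatially only on $\langle x,e\rangle$. With $\Pi=e\otimes e$, we can therefore write
$$DX=\beta\Pi+E,\qquad|E|\le C\varepsilon_j,$$
for a scalar function $\beta$.

Follow a trajectory of $X$, and let $Y$ be the derivative of the flow. Along it,
$$\dot Y=(\beta\Pi+E)Y,\qquad\dot u=-u(\beta+\operatorname{tr}E).$$
Put $M=\mathrm{Id}-\Pi+(u/\kappa)\Pi$. The terms containing $\beta$ cancel in the derivative of $MY$:
$$\frac d{dt}(MY)=\Big(ME-\frac u\kappa(\operatorname{tr}E)\Pi\Big)Y.$$
So for each vector $v\ne0$, the derivative of $\log|MYv|$ is $O(\varepsilon_j)$. Also $|M^{\pm1}-\mathrm{Id}|\le C\tau^{-sm}$. By (11), the flow over all the scales in $I_m$ is $\exp(C\tau^{-sm})$-BL.

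Composing over $m$ gives an $\exp(C\mu_{H_*}(j_0)^{-s})$-BL map that pushes $\phi_{j_0}*\rho$ to $\phi_J*\rho$. As $J\to\infty$, the Jacobians of these maps converge uniformly to $\kappa^{-1}\phi_{j_0}*\rho$. The BL bound tends to $1$ as $j_0\to\infty$. Lemmas 4 and 5 finish the proof. ∎

## 6. Proofs of Theorems 2(b) and 3

We use the following consequence of [DKK, Theorem 4.1], which strengthens the examples of [BK1, Mc].

> For $d\ge2$, the continuous functions that are not almost everywhere equal to $|\det Df|$ for any BL map $f:[0,1]^d\to\mathbb R^d$ are dense in $C([0,1]^d)$.

### 6.1. Finite obstructions

Let $Q_N=\{0,\dots,N-1\}^d$. Call $P\subset Q_N$ *$L$-bad* if no set $\Lambda\subset\mathbb Z^d$ with $\Lambda\cap Q_N=P$ admits an $L$-BL bijection onto $\mathbb Z^d$.

**Lemma 14.** *For all integers $q\ge2$ and $L\ge1$ there is $N$ with the following property. If $P\subset Q_N\setminus q\mathbb Z^d$ contains $Q_N\cap(m_0+q\mathbb Z^d)$ for some $m_0\in\mathbb Z^d$, then $P\cup X$ is $L$-bad for some $X\subset Q_N\cap q\mathbb Z^d$.*

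*Proof.* Otherwise there is a counterexample $P_N$ for every $N$. Along a subsequence, the measures $N^{-d}\sum_{m\in P_N}\delta_{m/N}$ converge weakly to $u_0\,dx$ on $[0,1]^d$, with $0\le u_0\le1$.

We first find a measurable $u_1$, with $0\le u_1\le q^{-d}$, such that $u_0+u_1$ is not a BL Jacobian. Take an interior Lebesgue point $x_0$ of $u_0$. By the quoted theorem there is a continuous $g:[0,1]^d\to[0,q^{-d}]$ such that $u_0(x_0)+g$ is not a BL Jacobian. Let $u_1$ be a rescaled copy of $g$ on each cube $x_0+2^{-i}[1,2]^d$, for large $i$, and zero elsewhere. If a BL map had Jacobian $u_0+u_1$, a subsequential limit of its rescalings on these cubes would have Jacobian $u_0(x_0)+g$, by weak continuity of Jacobians. This is impossible.

Choose $X_N\subset Q_N\cap q\mathbb Z^d$ whose rescaled counting measures converge to $u_1\,dx$. By assumption there are sets $\Lambda_N$ with $\Lambda_N\cap Q_N=P_N\cup X_N$, and $L$-BL bijections $F_N:\Lambda_N\to\mathbb Z^d$. Normalize so that some point of $P_N$ maps to $0$. The sets $P_N/N$ become dense in the cube. So, along a subsequence, the maps $x\mapsto F_N(Nx)/N$ converge uniformly, on their domains in the cube, to an $L$-BL map $f$ of $[0,1]^d$.

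Let $x$ be an interior point and let $r$ be small. For large $N$, the lower BL bound shows that every point of $N^{-1}\mathbb Z^d\cap B(f(x),r)$ has its preimage in the open cube. Passing to the limit, $f_*((u_0+u_1)\,dx)$ equals Lebesgue measure on $B(f(x),r)$. Thus $|\det Df|=u_0+u_1$ almost everywhere, a contradiction. ∎

### 6.2. The construction

We construct a window $W\subset(-\frac12,\frac12)^k$, viewed also as a subset of $\mathbb T^k=\mathbb R^k/\mathbb Z^k$. We also construct a $k\times d$ matrix $\Theta$ whose entries, together with $1$, are linearly independent over $\mathbb Q$. The lattice $\Gamma=\{(m,\Theta m+p):m\in\mathbb Z^d,\ p\in\mathbb Z^k\}$ then has dense projection to $\mathbb R^k$, and
$$\Lambda=\{m\in\mathbb Z^d:\Theta m\in W+\mathbb Z^k\}.$$
A generic linear shear $(x,y)\mapsto(x+Ey,y)$ makes the projection to $\mathbb R^d$ injective. It changes $\Lambda$ by a bijection of bounded displacement between uniformly discrete sets. So it suffices to make this $\Lambda$ non-rectifiable.

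**Starting data for Theorem 2(b).** After a dilation, $S\subset(-\frac12,\frac12)$. Since $S$ is not porous, there are closed intervals $J_i$ and numbers $\eta_i\to0$ such that every subinterval of $J_i$ of length $\eta_i|J_i|$ meets $S$. After passing to subintervals and a subsequence, and adjusting $\eta_i$, we may assume that the $J_i$ shrink to a point $y_*\in S$ that lies in none of them. Let $W_0$ be a nondegenerate closed interval with endpoints in $S$ and $y_*\notin W_0$.

**Starting data for Theorem 3.** Let $W_0$ be a smooth convex body that agrees, near a boundary point $y_*$, with the half-space $\{\langle y-y_*,e_k\rangle\le0\}$. Let $J_i=y_*+[2^{-i-1},2^{-i}]e_1$. For large $i$ this segment lies in the flat face.

**The inductive step.** Before stage $L\ge1$ we have:

- a compact window $W_{L-1}\supset W_0$, with nowhere dense boundary, that agrees with $W_0$ near $y_*$;
- a compact *protected set* in $\mathbb T^k\setminus\{y_*\}$, initially empty, on which the window will not be changed again;
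- a nonempty bounded open set $\Omega_{L-1}$ of matrices.

The matrices $\Theta$ for which $y_*+\Theta\mathbb Z^d$ meets $\operatorname{int}W_0$ in $\mathbb T^k$ form an open dense set. Choose a rational $\Theta_0\in\Omega_{L-1}$ and $m_0\in\mathbb Z^d$ with $y_*+\Theta_0m_0\in\operatorname{int}W_0$. Let $q\ge2$ be a common denominator for $\Theta_0$, and take $N$ from Lemma 14. For a large $i\ge L$, put
$$\epsilon=\frac{|J_i|}{4N^d},\qquad\Theta_1m=\Theta_0m+\epsilon\,(m_1+Nm_2+\dots+N^{d-1}m_d)\,e_1.$$

For Theorem 2(b), choose $z$ in the second quarter of $J_i$. For Theorem 3, first choose $h>0$ very small in terms of $\epsilon$ and $L$. Then choose $z$ strictly above the face and within distance $h$ of that quarter. In both cases choose $z$ generically, so that none of the points
$$y_m=z+\Theta_1m\in\mathbb T^k\qquad(m\in Q_N)$$
lies in $\partial W_{L-1}\cup\{y_*\}$.

For large $i$ and small $h$, we have $\Theta_1\in\Omega_{L-1}$, and:

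- $y_m\in W_0$ whenever $m\equiv m_0\pmod q$;
- the points $y_m$ with $\Theta_0m\notin\mathbb Z^k$ are at distance at least $1/(2q)$ from $y_*$;
- the other points $y_m$ lie outside $W_{L-1}$ and are $\epsilon$-separated. They lie in $J_i$, or on a parallel segment just above the face.

Thus Lemma 14 applies to $P=\{m\in Q_N:y_m\in W_{L-1}\}$ and supplies a set $X$. We enlarge $W_{L-1}$ to a window $W_L$ that gains exactly those $y_m$ with $m\in X$.

For Theorem 2(b), add for each $m\in X$ a closed interval with endpoints in $S$ that contains $y_m$ in its interior and lies within $\epsilon/3$ of it. This is possible once $\eta_i<1/(12N^d)$.

For Theorem 3, raise the face beneath each such $y_m$ by a smooth bump of radius $\epsilon/3$ and central height $2h$. These bumps have disjoint supports and a fixed shape. By the choice of $h$, the $C^L$ norm of their sum can be made smaller than $2^{-L}\varepsilon$, for any prescribed $\varepsilon>0$.

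For large $i$, these changes avoid $y_*$, the protected set and all earlier changes. No $y_m$ lies on $\partial W_L$. Add to the protected set small closed balls about the $y_m$ that miss $\partial W_L\cup\{y_*\}$.

Finally, choose an open neighbourhood $U_L$ of $z$ and a nonempty open set $\Omega_L$ near $\Theta_1$, with $\overline{\Omega_L}\subset\Omega_{L-1}$, such that $U_L+\Theta m$ lies in the ball about $y_m$ for all $\Theta\in\Omega_L$ and $m\in Q_N$. Choose $\Omega_L$ also to miss the $L$th member of a fixed enumeration of the rational affine hyperplanes in matrix space. This completes the stage.

**The limit.** Let $W=\{y_*\}\cup\bigcup_LW_L$, and choose $\Theta\in\bigcap_L\Omega_L$. The changes shrink to $y_*$, so $W$ is compact. In the first construction, $\partial W\subset S$. In the second, the sum of the bumps converges in $C^\infty$, so $W$ is an arbitrarily small smooth perturbation of $W_0$.

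The entries of $\Theta$ and $1$ are rationally independent, so $\Theta\mathbb Z^d$ is dense in $\mathbb T^k$. For each $L$, choose $m_*$ with $\Theta m_*\in U_L$. Then $(\Lambda-m_*)\cap Q_N$ is the $L$-bad set $P\cup X$ from stage $L$. Hence $\Lambda$ admits no $L$-BL bijection onto $\mathbb Z^d$, for any $L$. This proves Theorems 2(b) and 3. ∎
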